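\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{A Short Proof of the Exponential Bounds for Missing Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_n(k)$ be the probability that the sumset of a uniformly random subset of $\{0,\dots,n-1\}$ misses exactly $k$ elements of $\{0,\dots,2n-2\}$. A theorem of Lazarev, Miller and O'Bryant states that $2^{-k/2}\ll m_n(k)\ll(\phi/2)^k$ for $n>5k$, where $\phi$ is the golden ratio. We give a short, self-contained proof whose only tools are geometric series and Markov's inequality. It applies for $n\ge 4k$, and gives $4/5$ in place of $\phi/2\approx 0.809$.
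\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The sumset of a set $A$ of integers is
\begin{equation}
A+A\ :=\ \{a+b: a,b\in A\}.
\end{equation}
When $A$ is a random subset of a long interval, nearly every possible sum occurs, and the interesting statistic is the number that do not. Martin and O'Bryant \cite{MO} showed that its mean tends to $10$, and Zhao \cite{Zh} showed that it has a limiting distribution. Lazarev, Miller and O'Bryant \cite[Theorem 1.2]{LMO} then placed the distribution between two decaying exponentials. Our purpose is to give a simpler proof of that theorem.

The difficulty is in the upper bound, because the events $\{x\notin A+A\}$ are dependent. We never compute a joint probability of these events. The idea is to let $x$ be the last missing sum near the left end, and let $B$ be the part of $A$ up to $x/2$. Each element of $B$ makes it half as likely that $x$ is missing, and each element of $B+B$ leaves room for one fewer missing sum below $x$. Together these two effects pay for a sum over all $B$.

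The rest of this introduction states the result and compares the proof with earlier ones. In \S\ref{sec:weights} we carry out the sum over $B$, in \S\ref{sec:bounds} we deduce the theorem, and in \S\ref{sec:future} we ask how far the method can be pushed.

\subsection{Terminology and Theorem}

We write $\NN=\{0,1,2,\dots\}$, and $[a,b]$ for the set of integers $x$ with $a\le x\le b$. Throughout, $n\ge1$ and $k\ge0$ are integers, $A$ is a uniformly random subset of $[0,n-1]$, and
\begin{equation}
M\ :=\ |[0,2n-2]\setminus(A+A)|,\qquad m_n(k)\ :=\ \pp(M=k).
\end{equation}

\begin{thm}\label{thm:main}
If $n\ge 4k$, then
\begin{equation}
2^{-k/2}\ \ll\ m_n(k)\ \le\ \pp(M\ge k)\ \ll\ (4/5)^k,
\end{equation}
with absolute implied constants.
\end{thm}

Since $4/5<\phi/2$, where $\phi=(1+\sqrt5)/2$, this contains \cite[Theorem 1.2]{LMO}, which asserts that $2^{-k/2}\ll m_n(k)\ll(\phi/2)^k$ for $n>5k$. We do not treat the other results of \cite{LMO}, such as the value of the variance and the computer-assisted proof of bimodality.

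\subsection{Comparison with Earlier Proofs}

The upper bound in \cite{LMO} rests on an exact formula for $\pp(i,j\notin A+A)$. A graph encoding this event is split into paths, the paths are counted and measured in four parity cases, and the resulting products of Fibonacci numbers are estimated. Chu et al.\ \cite{Chu} follow the same plan for general densities. Jambhale, Kaldybayev, Miller and Yao \cite{JKMY} streamline the formula, and combine it with an exponential moment to bound the tail at one end by $O_\epsilon((\phi/2+\epsilon)^k)$. Our proof needs neither the formula nor the graph.

The true rate of decay is $2^{-1/2}$, so the novelty here is the proof and not the constant $4/5$. For random subsets of $\NN$, Green and Morris \cite{GM} obtained $2^{-k/2+o(k)}$ from a regularity lemma and Pollard's theorem, and Mazur \cite{Ma} sharpened this to a tail of order $2^{-k/2}$ by adding an inverse theorem. Campos, Collares, Morris, Morrison and Souza \cite{CCMMS} and Nenadov and Verlinde \cite{NV} reach the true rate by container arguments, which also cover sparse sets. These works prove more than we do, with considerably heavier tools.

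Several of our ingredients are borrowed. Lemma \ref{lem:middle} and the device of filling in the ends of a set are essentially from \cite{MO}. As in \cite{LMO}, we obtain the lower bound by translating sets with no missing sums, and begin the upper bound by separating the two ends and looking at a late missing sum. An exponential moment is used in \cite{JKMY}. Counting the sums created by a new largest element is a classical way to prove $|B+B|\ge2|B|-1$ and to find the cases of equality (see \cite{Na}). Summing over the small elements of a set, with a saving that depends on their sumset, is familiar from the enumeration of sum-free sets \cite{ABMS}. Our contribution is the combination of these ideas in \S\ref{sec:weights}.

\section{Weighted Counting Framework}\label{sec:weights}

Set $\theta:=5/4$ and $q:=\theta^2/2=25/32$. Give each finite set $B\subseteq\NN$ the weight
\begin{equation}
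\omega(B)\ :=\ q^{\max B}\,2^{-|B|}\,\theta^{-|B+B|},
\end{equation}
with the convention that $\max\emptyset=0$.

\begin{lem}\label{lem:weights}
The total weight $\sum_B\omega(B)$ is finite.
\end{lem}

\begin{proof}
Let $\Omega_r$ be the total weight of the sets of size $r$. Since $q<1$, each of $\Omega_0,\Omega_1,\Omega_2$ is finite.

Suppose that $|B|\ge2$, and let $a<b$ be the two largest elements of $B$. Adjoin a new element $c=b+g$, where $g\ge1$, and consider the three sums
\begin{equation}
a+c\ <\ b+c\ <\ 2c.
\end{equation}
All three exceed $a+b$, and the only element of $B+B$ exceeding $a+b$ is $2b$. Thus all three sums are new, unless $g=b-a$, when two are new. Adjoining $c$ therefore multiplies the weight by at most $\frac12q^g\theta^{-3}$, with an extra factor $\theta$ for a single value of $g$. Hence
\begin{equation}\label{eq:ratio}
\sum_{c>b}\frac{\omega(B\cup\{c\})}{\omega(B)}
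\ \le\ \frac1{2\theta^3}\left(\frac q{1-q}+(\theta-1)q\right)
\ =\ \frac{32}{125}\left(\frac{25}7+\frac{25}{128}\right)
\ =\ \frac{27}{28}.
\end{equation}
For $r\ge2$, every set of size $r+1$ arises in this way from a set of size $r$. So $\Omega_{r+1}\le\frac{27}{28}\Omega_r$, and $\sum_r\Omega_r$ converges.
\end{proof}

The lemma controls the number of sums missing at one end of $A+A$.

\begin{prop}\label{prop:end}
Let $0\le h\le n$ and $Y:=|[0,h-1]\setminus(A+A)|$. Then $\E[\theta^Y]$ is at most an absolute constant.
\end{prop}

\begin{proof}
If $Y>0$, let $x$ be the largest element of $[0,h-1]\setminus(A+A)$, and put $t:=\lfloor x/2\rfloor$ and $B:=A\cap[0,t]$. As $B+B\subseteq(A+A)\cap[0,x]$, we have
\begin{equation}\label{eq:room}
Y\ \le\ x+1-|B+B|\ \le\ 2t+2-|B+B|.
\end{equation}
The probability that a given pair $(x,B)$ arises is at most
\begin{equation}\label{eq:cost}
\pp\big(A\cap[0,t]=B\text{ and }x\notin A+A\big)\ \le\ 2^{-t-1}\,2^{-|B|}.
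\end{equation}
Indeed, the event is empty if $x/2\in B$. Otherwise the numbers $x-b$ with $b\in B$ are $|B|$ distinct elements of $[t+1,n-1]$, and $A$ must avoid all of them.

Each $t$ comes from at most two values of $x$. Combining \eqref{eq:room} with \eqref{eq:cost}, and then summing over $t\ge\max B$ for each fixed $B$, we find
\begin{equation}
\E[\theta^Y]\ \le\ 1+2\sum_{t\ge0}\ \sum_{B\subseteq[0,t]}q^{t+1}\,2^{-|B|}\,\theta^{-|B+B|}
\ =\ 1+\frac{2q}{1-q}\sum_B\omega(B).
\end{equation}
This is finite by Lemma \ref{lem:weights}.
\end{proof}

\section{Exponential Bounds}\label{sec:bounds}

Both halves of the theorem use the following standard estimate for the middle of the sumset.

\begin{lem}\label{lem:middle}
For every integer $h\ge0$,
\begin{equation}
\pp\big([h,2n-2-h]\not\subseteq A+A\big)\ \le\ 13\,(3/4)^{h/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $0\le x\le n-1$. The sets $\{i,x-i\}$ partition $[0,x]$, and $x\notin A+A$ exactly when none of them lies in $A$. A pair fails to lie in $A$ with probability $3/4$, and a singleton with probability $1/2<(3/4)^{1/2}$. Thus $\pp(x\notin A+A)\le(3/4)^{(x+1)/2}$. The reflection $A\mapsto n-1-A$ gives the same bound for the sum $2n-2-x$. Finally,
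\[
2\sum_{x\ge h}(3/4)^{(x+1)/2}\ =\ (6+4\sqrt3)(3/4)^{h/2}\ \le\ 13\,(3/4)^{h/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with the lower bound. For $N\ge1$, call $S\subseteq[0,N-1]$ \emph{full} if $S+S=[0,2N-2]$. As $13(3/4)^{12}<1/2$, Lemma \ref{lem:middle} shows that at least half of the subsets of $[0,N-1]$ have a sumset containing $[24,2N-26]$. Such a subset becomes full when we add to it the first $24$ and the last $24$ elements of $[0,N-1]$ (or all elements, if $N<24$). This operation is at most $2^{48}$-to-one, so there are at least $2^{N-49}$ full sets.

Each full set $S$ gives a different subset $A$ of $[0,n-1]$ with exactly $k$ missing sums, as follows.
\begin{itemize}
\item If $k=2j$, take $N=n-j\ge1$ and $A=j+S$. Then $A+A=[2j,2n-2]$.
\item If $k=2j+1$, take $N=n-j-2\ge2$ and $A=\{j\}\cup(j+2+S)$. Fullness forces $0,1\in S$, so $A+A=\{2j\}\cup[2j+2,2n-2]$.
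\end{itemize}
In both cases $m_n(k)\ge2^{N-49-n}\ge2^{-51}\,2^{-k/2}$.

For the upper bound, let $Y$ and $Y'$ count the missing sums among the first $2k$ and the last $2k$ elements of $[0,2n-2]$. They are determined by $A\cap[0,2k-1]$ and $A\cap[n-2k,n-1]$ respectively, so they are independent because $n\ge4k$. By reflection they have the same distribution. Moreover, $M=Y+Y'$ whenever $[2k,2n-2-2k]\subseteq A+A$. Lemma \ref{lem:middle}, Markov's inequality and Proposition \ref{prop:end} now give
\[
\pp(M\ge k)\ \le\ 13\,(3/4)^k+\pp(Y+Y'\ge k)\ \le\ 13\,(3/4)^k+\theta^{-k}\,\E[\theta^Y]^2\ \ll\ (4/5)^k.\qedhere
\]
\end{proof}

\section{Future Research}\label{sec:future}

The proof of Proposition \ref{prop:end} works for any $\theta\in(1,\sqrt2)$ for which the total weight is finite. If we counted only the new sums $b+c$ and $2c$, the bound in \eqref{eq:ratio} would be $1/(4-2\theta^2)$. That allows any decay rate above $\sqrt{2/3}\approx0.816$, so it is the third sum $a+c$ that carries us past $\phi/2$.

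It would be interesting to know whether taking more of the new sums into account gives an equally direct proof of Lemma \ref{lem:weights} for every $\theta\in(1,\sqrt2)$. This would recover the rate of Green and Morris without regularity or containers.

\end{document}
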